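\documentclass{amsart}
\usepackage{amssymb}
\title{Topological Hecke eigenforms over arbitrary finite complexes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ell}{\mathit{Ell}}
\newcommand{\elll}{\mathit{ell}}
\newcommand{\hEll}{\widehat{\Ell}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
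\newcommand{\bE}{\mathbf{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{abstract}
We describe the eigenforms of A. Baker's Hecke operators on the elliptic homology of an arbitrary finite CW-complex. When the homology is torsion-free, they are the sums of products of classical eigenforms with primitive classes in complex bordism. This extends a calculation of Candelori and Salch from two cells to any number of cells. When there is torsion, that description is false. We show that in general, at a prime $p\geq 5$, the eigenforms are those equivariant maps, from the dual of the Morava module of the complex to an eigenspace of quaternionic automorphic forms, whose residues against ordinary cusp forms vanish. The residue condition is vacuous outside an explicit finite set of eigenvalue systems modulo $p$, and it cannot always be omitted.
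\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

Much of the arithmetic of modular forms is carried by the eigenforms of the Hecke operators. The ring of modular forms is also the value of elliptic homology on the zero-sphere, and Baker \cite{Baker} lifted the Hecke operators to stable operations in elliptic homology. So every space $X$ poses its own eigenform problem, and one would like to express the solution in terms of the topology of $X$ and the arithmetic of automorphic forms.

Candelori and Salch \cite{CS} introduced this problem. They solved it for finite wedges of spheres and, in their main theorem, for the $2$-cell complexes whose attaching map has Adams--Novikov filtration $1$. They also proved multiplicity one for finite complexes with torsion-free homology and at most one cell in each dimension. These results assume that the Hecke operators at all but finitely many primes are used. Davies \cite{Davies} has since constructed Hecke operators on $TMF$ without inverting $6$, but we know of no later extension of the eigenform calculation. Here we remove the hypotheses on the finite complex $X$.

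Throughout, $P$ is a set of primes containing $2$ and $3$, $R=\ZZ[P^{-1}]$, and $\langle P\rangle$ is the set of positive integers whose prime factors lie in $P$. We write $\Ell$ for weakly holomorphic elliptic homology with $P$ inverted, and all homology theories are reduced. Given a domain $\OO\supseteq R$ and a function $\lambda:\langle P\rangle\to\OO$, which we call an \emph{eigencharacter}, the module of \emph{topological Hecke eigenforms} is
\[ V_X(\lambda)_n=\{F\in \Ell_n(X)\otimes_R\OO : T_mF=\lambda(m)F\text{ for all }m\in\langle P\rangle\}.\]
The contents of the paper are as follows.

\begin{itemize}
\item Section \ref{sec:algebra} involves no topology. Proposition \ref{prop:coinv} shows that a Hecke eigenfunctional on cusp forms modulo $p$ must vanish on the non-ordinary forms. This is the main arithmetic input.

\item Section \ref{sec:review} reviews elliptic homology and Baker's operators, with coefficients in a comodule.

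\item Section \ref{sec:free} treats every $X$ with free $R$-homology, which includes every space for which eigenforms are defined in \cite{CS}. For any $P$, Theorem \ref{thm:free} gives
\[ V_X(\lambda)_n\cong \bigoplus_k M_k(\lambda)\otimes_R\Prim_{n-2k}(X),\]
where $M_k(\lambda)$ is the classical eigenspace in weight $k$ and $\Prim_*(X)$ is the Adams--Novikov $0$-line of $X$. The main theorem of \cite{CS} is a two-cell case of this. Corollary \ref{cor:mult} says that, for cofinite $P$, a finite complex has multiplicity one if and only if all its Betti numbers are at most $1$. Example \ref{ex:moore} shows that the displayed formula fails for Moore spectra.

\item Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}. Let $p\notin P$, let $\OO$ be finite over $W(\overline{\FF}_p)$, and suppose that $\sum_{\ell\in P}1/\ell$ diverges, as it does for cofinite $P$. For \emph{every} finite complex $X$ and \emph{every} $\lambda$ there is an exact sequence
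\[ 0\to V_X(\lambda)_n\to \Hom_G\bigl(\bE_n(X)^\vee,\Pi_\lambda\bigr)\xrightarrow{\ \Res\ }\mathbf{h}\otimes_\Lambda K_n(X).\]
Here $\bE_*$ is Morava $E$-theory of height $2$, $G$ is the Morava stabilizer group, $\Pi_\lambda$ is the $\lambda$-eigenspace in the automorphic forms on the quaternion algebra ramified at $p$ and $\infty$, and $\mathbf h$ is Hida's ordinary cuspidal Hecke algebra. In the middle term the roles of topology and arithmetic are separated, since $\Pi_\lambda$ does not depend on $X$. The map $\Res$ vanishes unless the eigenvalues modulo $p$ lie in an explicit finite set, which is empty for $p=5,7$. Example \ref{ex:critical} shows that it can be nonzero for $p=11$.
\end{itemize}

The content of Theorem \ref{thm:main} is that an eigenform defined only on a formal neighborhood of the supersingular locus extends over the whole modular curve, up to one obstruction. The dictionary between supersingular curves and quaternionic forms is due to Deuring and Serre \cite{SerreLetters}. Its use in $K(2)$-local homotopy theory is developed by Behrens \cite{Behrens}. Howe \cite{Howe} compared the two $p$-adic Hecke algebras, and announced that a modular eigenform gives a map from distributions on the Lubin--Tate tower to a quaternionic eigenspace. For spheres, our theorem is a converse to such a construction at the bottom of the tower. The residue pairing that we use is a form of the duality in the higher Hida theory of Boxer and Pilloni \cite{BP}. Comparing linear with logarithmic growth in the weight, as we do in Section \ref{sec:algebra}, is in the spirit of Jochnowitz \cite{Jochnowitz}. The detection of integrality by $q$-expansions, used in Section \ref{sec:free}, was studied by Laures \cite{Laures}.

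We work at level $1$ with $6$ inverted, and we do not compute the representation $\Pi_\lambda$. For complexes with torsion our results concern Baker's periodic theory. They apply to the connective theory in large degrees (Remark \ref{rem:connective}).

\section{Eigenfunctionals on cusp forms modulo $p$.}\label{sec:algebra}

Fix a prime $p\notin P$ and put $\FF=\overline{\FF}_p$. Let $S_w$ be the space of level $1$ cusp forms of weight $w$ over $\FF$. We write $a_i(g)$ for the coefficient of $q^i$ in $g$, taken to be $0$ if $i\notin\ZZ$. The facts recalled here can be found in \cite{Katz73} and \cite{Serre73}.

The Hasse invariant $A$ has weight $p-1$ and $q$-expansion $1$. So for $\kappa\in\ZZ/(p-1)$ the spaces $S_w$ with $w\equiv\kappa$ form an increasing chain in $\FF[[q]]$, whose union we call $S^\kappa$. The polynomial algebra $\TT=\FF[T_\ell:\ell\neq p]$ acts on $S^\kappa$ by
\begin{equation}\label{eq:Tl}
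a_i(T_\ell g)=a_{i\ell}(g)+\ell^{\kappa-1}a_{i/\ell}(g).
\end{equation}
Each $T_m$ with $p\nmid m$ acts as an element of $\TT$, and $a_1(T_mg)=a_m(g)$. Over any base in which $m$ is invertible, Hecke operators have the modular description
\begin{equation}\label{eq:modular}
(T_mg)(C,\eta)=m^{-1}\sum_{H}g(C/H,\eta_H).
\end{equation}
Here $H$ runs through the subgroups of order $m$ of the elliptic curve $C$, and $\eta_H$ is the invariant differential which pulls back to $\eta$.

The operators $Ug=\sum a_{pi}(g)q^i$ and $\Fr\, g=g(q^p)$ act on $S^\kappa$ and commute with $\TT$. We have $U\,\Fr=1$ and $US_w\subseteq S_w$. Hence $S^\kappa=S^\kappa_\ord\oplus S^\kappa_\nil$, with $U$ bijective on the first summand and locally nilpotent on the second. The first summand lies in some $S_w$ with $w\leq p+1$ \cite[Th\'eor\`eme 6]{Serre73}.

In this section we assume that $\sum_{\ell\in P}1/\ell=\infty$. Choose elements $\mu_\ell\in\FF$, and let $\fa\subseteq\TT$ be the ideal generated by the $T_\ell-\mu_\ell$ for $\ell\in P$. Write $S_w[\fa]$ for the subspace of $S_w$ killed by $\fa$.

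\begin{lemma}\label{lem:upper}
We have $\dim S_w[\fa]=o(w)$ as $w\to\infty$.
\end{lemma}
\begin{proof}
A form of weight $w$ is determined by its coefficients $a_i$ with $i\leq w/12$. For a form in $S_w[\fa]$, formula \eqref{eq:Tl} determines these recursively from those for which $i$ has no prime factor in $P$. Such $i$ have density zero, because $\prod_{\ell\in P}(1-1/\ell)=0$.
\end{proof}

\begin{lemma}\label{lem:lower}
Given $w_0>0$, there is a positive multiple $d$ of $p-1$ with the following property. If $t\in\TT$ is nonzero on $S_{w_0}$, then $\dim tS_{w_0+Jd}\geq J+1$ for all $J\geq 0$.
\end{lemma}
\begin{proof}
Let $B$ be the coefficient of $x^{p^2}$ in the $p$-series of the formal group law of the Weierstrass cubic. It is a holomorphic modular form of weight $p^2-1$. It has no zero in common with $A$, since elliptic curves have height at most $2$. A strict isomorphism of formal group laws fixes $A$, and fixes $B$ modulo $A$. So if $Q$ is a power of $p$, it fixes $B^Q$ modulo $A^Q$. This applies to the isomorphisms induced by the isogenies $(C,\eta)\to(C/H,\eta_H)$ in \eqref{eq:modular}. Consequently
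\[ t(B^{sQ}g)\equiv B^{sQ}\,t(g)\pmod{A^Q}\]
for all $t\in\TT$, $g\in S_{w_0}$ and $s\geq0$.

Choose $Q$ with $Q(p-1)>w_0$, and put $d=Q(p^2-1)$. Suppose that $tg\neq0$. Then $tg$ is not divisible by $A^Q$, because its weight is too small. By the congruence, neither is $t(B^{sQ}g)\in S_{w_0+sd}$. But every element of the subspace $S_{w_0+(s-1)d}$ of $S_{w_0+sd}$ is divisible by $A^Q$. Hence the forms $t(B^{sQ}g)$, for $0\leq s\leq J$, are linearly independent.
\end{proof}

\begin{prop}\label{prop:coinv}
We have $\fa S^\kappa_\nil=S^\kappa_\nil$.
\end{prop}
\begin{proof}
Let $Z\subseteq S^\kappa$ be the kernel of $U$. If $U^rg=0$, then $g=\sum_{s<r}\Fr^s(1-\Fr\,U)U^sg$. So $S^\kappa_\nil=\sum_s\Fr^sZ$, and it is enough to show that $\fa Z=Z$.

Suppose not. Then there are a linear functional $\phi$ on $Z$ which kills $\fa Z$, and a form $g\in Z\cap S_{w_0}$ with $\phi(g)\neq0$. Take $d$ as in Lemma \ref{lem:lower}, fix $J\geq 0$, and put
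\[ w=w_0+Jd,\qquad Y=(1-\Fr\,U)S_w.\]
Then $Y$ is a finite-dimensional $\TT$-submodule of $Z$ containing $g$. The functionals $a_m=a_1\circ T_m$ with $p\nmid m$ separate the points of $Y$, so they span its dual. Hence there is some $t\in\TT$ with $\phi=a_1\circ t$ on $Y$. In particular $tg\neq0$.

Let $\alpha\in\fa$. For $y\in Y$ and $p\nmid m$ we have $a_m(\alpha ty)=\phi(\alpha T_my)=0$. So for $f\in S_w$, $s\geq 0$ and $p\nmid m$,
\[ a_{p^sm}(\alpha tf)=a_m\bigl(\alpha t(1-\Fr\,U)U^sf\bigr)=0.\]
This shows that $tS_w\subseteq S_w[\fa]$. By Lemma \ref{lem:lower}, $\dim S_{w_0+Jd}[\fa]\geq J+1$. Since $J$ was arbitrary, this contradicts Lemma \ref{lem:upper}.
\end{proof}

\section{Review of elliptic homology and its Hecke operators.}\label{sec:review}

\subsection{Coefficients in a comodule.}
Let $M_*=R[g_2,g_3]$ be the ring of holomorphic modular forms, with the weight $k$ part $M_k$ placed in degree $2k$. It is the coefficient ring of the connective theory $\elll=tmf[P^{-1}]$. The theory $\Ell$ is Landweber exact, with $\Ell_*=M_*[\Delta^{-1}]$. We write $K$ for complex $K$-theory with $P$ inverted, and $\psi^\ell$ for its stable Adams operations, so that $\psi^\ell=\ell^k$ on $K_{2k}(S^0)$.

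Baker \cite{Baker} constructed, for each $m\in\langle P\rangle$, a stable operation $T_m$ on $\Ell$ which induces the classical operator $T_m$ on $\Ell_*$. We need nothing else about his construction.

By a \emph{comodule} we mean a graded $MU_*MU$-comodule. If $X$ is finite, $MU_*(X)$ is finitely presented. We use three standard facts about a finitely presented comodule $N$.
\begin{enumerate}
\item[(C1)] $N$ has a finite filtration whose quotients are suspensions of $MU_*$ or of $MU_*/(p,v_1,\dots,v_{h-1})$, for various primes $p$ and $h\geq1$ \cite{Landweber}.
\item[(C2)] $N$ is a quotient of a comodule which is finitely generated and free over $MU_*$ \cite[\S1.4]{Hovey}.
\item[(C3)] $N\otimes\QQ$ is a direct sum of suspensions of $MU_*\otimes\QQ$.
\end{enumerate}

For any comodule $N$, put $\Ell_*(N)=\Ell_*\otimes_{MU_*}N$, and similarly for other Landweber exact theories. These functors are exact, and $\Ell_*(MU_*X)=\Ell_*(X)$. The module $\Ell_*(N)$ consists of the primitives in the extended comodule $MU_*(\Ell)\otimes_{MU_*}N$. So $T_m$ acts on $\Ell_*(N)$, naturally in $N$, and this recovers the action on $\Ell_*(X)$.

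\begin{lemma}\label{lem:rigid}
Let $\mathcal G$ be an additive functor from finitely presented comodules to abelian groups, whose values on $MU_*$-free comodules are torsion-free. Two natural transformations $\Ell_n\to\mathcal G$ are equal if they agree on all suspensions of $MU_*$.
\end{lemma}
\begin{proof}
If $N$ is free over $MU_*$, then by (C3) a finite sum of suspensions of $MU_*$ maps to $N$ with torsion cokernel. The difference of the two transformations on $\Ell_n(N)$ therefore takes torsion values, so it is zero. The general case follows from (C2) and the exactness of $\Ell_n$.
\end{proof}

\subsection{$q$-expansions and holomorphy.}
The formal group of the Tate curve is canonically $\widehat{\mathbb G}_m$. This gives a natural $q$-expansion map
\[ \Ell_n(N)\to K_n(N)\otimes_R R((q)),\qquad F\mapsto\sum_i a_i(F)q^i.\]
For finitely presented $N$ and $\ell\in P$ we have
\begin{equation}\label{eq:qexp}
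a_i(T_\ell F)=a_{i\ell}(F)+\ell^{-1}\psi^\ell a_{i/\ell}(F).
\end{equation}
Indeed, this is the classical formula when $N$ is a suspension of $MU_*$, and Lemma \ref{lem:rigid} applies.

Let $\Mbar$ be the compactified moduli stack of elliptic curves over $R$. It is the weighted projective line with coordinates $g_2,g_3$. It is tame, and its coarse space is the $j$-line $\mathbb P^1$. For finitely presented $N$, the graded module $\bigoplus_k(M_*\otimes_{MU_*}N)_{n+2k}$ defines a coherent sheaf $\cF_n(N)$ on $\Mbar$. The functor $\cF_n$ is exact, by Landweber's theorem, and $\cF_{2k}(MU_*)=\omega^k$.

The sections of $\cF_n(N)$ away from the cusp form $\Ell_n(N)$, and its pullback to the Tate curve over $R[[q]]$ is $K_n(N)[[q]]$. Hence
\[ \Hol_n(N):=H^0(\Mbar,\cF_n(N))=\{F\in\Ell_n(N):a_i(F)=0\text{ for }i<0\}.\]
This module is finitely generated over $R$, and it is Hecke-stable. We write $\Hol_n(X)$ when $N=MU_*(X)$.

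\begin{lemma}\label{lem:hol}
Let $X$ be finite. Then $V_X(\lambda)_n\subseteq\Hol_n(X)\otimes_R\OO$. If $\OO$ is Noetherian, then $V_X(\lambda)_n$ is finitely generated, and its formation commutes with flat extension of $\OO$.
\end{lemma}
\begin{proof}
Suppose that the lowest nonzero coefficient of an eigenform $F$ is $a_i(F)$, with $i<0$. By \eqref{eq:qexp}, $a_{2i}(T_2F)=2^{-1}\psi^2a_i(F)$. This is nonzero, since $\psi^2$ is invertible, whereas $a_{2i}(\lambda(2)F)=0$. This contradiction proves the first claim.

If $\OO$ is Noetherian, the endomorphisms $T_m-\lambda(m)$ of $\Hol_n(X)\otimes_R\OO$ span a finitely generated module. So $V_X(\lambda)_n$ is the common kernel of finitely many of them, and the other claims follow.
\end{proof}

\section{Hecke eigenforms over complexes with free homology.}\label{sec:free}

Write $M_k(\lambda)$ for the $\lambda$-eigenspace in $M_k\otimes_R\OO$. Since $T_2^2-T_4=2^{k-1}$ in weight $k$, it is nonzero for at most one $k$. Write $\Prim_d(X)$ for the module of comodule primitives in $MU_d(X)\otimes R$.

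\begin{theorem}\label{thm:free}
Let $X$ be a CW-complex, or a bounded-below spectrum, such that $H_*(X;R)$ is free. For every $P$ and every $\lambda$, multiplication is an isomorphism
\[ \bigoplus_k M_k(\lambda)\otimes_R\Prim_{n-2k}(X)\xrightarrow{\ \cong\ }V_X(\lambda)_n.\]
In particular, $\Ell_n(X)\otimes\OO$ and its submodule $\elll_n(X)\otimes\OO$ contain the same eigenforms.
\end{theorem}
\begin{proof}
The Atiyah--Hirzebruch spectral sequences collapse, because their differentials are torsion-valued. So for $h=MU[P^{-1}]$, $\elll$, $\Ell$ or $K$, the module $h_*(X)$ is free over $h_*$ and embeds in $h_*\otimes H_*(X;\QQ)$. On $\Ell_*\otimes H_*(X;\QQ)$, the operation $T_m$ acts as $T_m\otimes1$. The rational primitives in $MU$-homology are $1\otimes H_*(X;\QQ)$, so
\[\Prim_d(X)=(MU_d(X)\otimes R)\cap H_d(X;\QQ).\]
We claim that also
\begin{equation}\label{eq:HS}
\Prim_d(X)=K_d(X)\cap H_d(X;\QQ).
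\end{equation}
The Todd orientation gives one inclusion. For the other, recall the Hattori--Stong theorem: the Hurewicz map $MU_*\to K_*(MU)$ is split injective \cite[II.14]{Adams}. The spectrum $Y=MU[P^{-1}]\wedge X$ is a wedge of suspensions of $MU[P^{-1}]$, so $\pi_dY\to K_dY$ is injective with torsion-free cokernel. If $x\in H_d(X;\QQ)=\pi_d(X)\otimes\QQ$ is integral in $K_d(X)$, then it is integral in $K_d(Y)$, and hence in $\pi_dY$. This proves \eqref{eq:HS}. The equality survives the flat extension to $\OO$.

Now let $F\in V_X(\lambda)_n$. Its component in each summand $\Ell_{2k}\otimes H_{n-2k}(X;\QQ)\otimes\OO$ is an eigenform. Only one weight $k$ can occur, and that component is holomorphic by Lemma \ref{lem:hol} for spheres. Choose the basis $f_0,\dots,f_{r-1}$ of $M_k$ with $a_i(f_s)=\delta_{is}$ for $0\leq i<r$, and write
\[ F=\sum_s f_s\otimes x_s,\qquad x_s\in H_{n-2k}(X;\QQ)\otimes\OO.\]
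Under Bott periodicity, $x_s$ is the coefficient $a_s(F)$, which lies in $K_n(X)\otimes\OO$. By \eqref{eq:HS}, $x_s\in\Prim_{n-2k}(X)\otimes\OO$.

Thus $F$ lies in the submodule $M_k\otimes\OO\otimes\Prim_{n-2k}(X)$ of $\elll_n(X)\otimes\OO$, on which the $T_m$ act through the first factor. Since $\Prim_{n-2k}(X)$ is free over $R$, the eigenspace in this submodule is $M_k(\lambda)\otimes\Prim_{n-2k}(X)$.
\end{proof}

\begin{example}
Let $X=S^0\cup_\alpha e^{2t}$, where $t=(p-1)s$ and $\alpha$ is an element of order $p^b$ in the image of $J$. For a suitable basis $x_0,x_{2t}$ of $MU_*(X)$ and an integer $u$ prime to $p$, the primitives are spanned by $x_0$ and $p^bx_{2t}-uv_1^sx_0$. So each classical eigenform $f$ gives the eigenforms $fx_0$ and $p^bfx_{2t}-ufv_1^sx_0$, and these span. They are the two types in the main theorem of \cite{CS}.

For $X=\mathbb{CP}^\infty$, the module $K_0(X)$ consists of the numerical polynomials over $R$ without constant term in a variable $x$, and $H_{2d}(X;\QQ)=\QQ x^d$. By \eqref{eq:HS}, $x^d$ generates $\Prim_{2d}(X)$. So the eigenforms are the products $f\cdot x^d$ with $d\geq1$.
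\end{example}

Following \cite{CS}, we say that $X$ has \emph{multiplicity one} if every $V_X(\lambda)_n$ has rank at most $1$. Here we take $\OO$ to be Noetherian.

\begin{corollary}\label{cor:mult}
For any finite complex $X$, the rank of $V_X(\lambda)_n$ is
\[\sum_k\operatorname{rank}M_k(\lambda)\cdot\dim H_{n-2k}(X;\QQ).\]
If $P$ is cofinite, then $X$ has multiplicity one if and only if $\dim H_d(X;\QQ)\leq1$ for all $d$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:hol} we may replace $\OO$ by its field of fractions, and then apply Theorem \ref{thm:free} to a wedge of spheres rationally equivalent to $X$. For cofinite $P$, classical multiplicity one says that $M_k(\lambda)$ has rank at most $1$. Rank $1$ occurs, for instance for the constant form.
\end{proof}

\begin{example}\label{ex:moore}
Theorem \ref{thm:free} fails for the mod $p$ Moore spectrum, where $p\notin P$. Its primitives form the ring $\FF_p[v_1]$, which has dimension at most $1$ in each degree. But $\Delta^{p^s}\equiv\Delta(q^{p^s})$ modulo $p$. So in weight $12p^r$ the forms
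\[ A^{12(p^r-p^s)/(p-1)}\Delta^{p^s},\qquad 0\leq s\leq r,\]
are $r+1$ independent eigenforms, all with the eigencharacter of $\Delta$.
\end{example}

\section{Topological Hecke eigenforms over arbitrary finite complexes.}\label{sec:main}

Fix $p\notin P$. From now on $\OO$ is a complete discrete valuation ring which is finite over $W=W(\FF)$, and $L$ is its field of fractions. We write $\bar\lambda$ for the reduction of $\lambda$ to $\FF$, and $Y^\vee$ for the module of continuous $\OO$-linear maps $Y\to L/\OO$. All comodules are finitely presented, and we extend scalars to $\OO$ in $\Mbar$, $\Ell_n$, $K_n$ and $\Hol_n$ without changing the notation. By Lemma \ref{lem:hol}, this setting computes the (unramified base change of the) completion of $V_X(\lambda)_n$ at each prime of a ring of $P$-integers in a number field.

\subsection{Expansion along the supersingular locus.}
The invariant ideal $I=(p,v_1)$ cuts out the supersingular locus in $\Mbar$. The module
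\[ \hEll_n(N)=\lim_r\Ell_n(N/I^rN)\]
consists of the sections of the formal completion of $\cF_n(N)$ along that locus. It is an exact functor of $N$, the $T_m$ act on it, and the image of $\Ell_n(N)$ in it is dense.

Fix a formal group $\mathbb G_0$ of height $2$ over $\FF$, with automorphism group $G$. Let $\bE_*=W[[u_1]][u^{\pm1}]$ be the coefficient ring of its Morava $E$-theory. Put $\bE_n(N)=(\bE_*\otimes_{MU_*}N)_n\otimes_W\OO$, with its $I$-adic topology and its action of $G$. We write $\bE_n(X)$ when $N=MU_*(X)$.

\begin{definition}
Let $\cY$ be the set of isomorphism classes of pairs $(C,\iota)$, where $C$ is a supersingular elliptic curve over $\FF$ and $\iota:\widehat C\to\mathbb G_0$ is an isomorphism. It is the profinite $G$-set $\coprod_C G/\Aut(C)$. For a function $\Phi$ on $\cY$, put
\[ (T_m\Phi)(C,\iota)=m^{-1}\sum_{H}\Phi(C/H,\iota_H).\]
Here $H$ runs through the subgroups of order $m$, and $\iota$ is the composite of $\widehat C\to\widehat{C/H}$ with $\iota_H$. These operators commute with $G$. Let $\Pi_\lambda$ be their $\lambda$-eigenspace in the module $C^\infty(\cY,L/\OO)$ of locally constant functions.
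\end{definition}

If $D$ is the quaternion algebra over $\QQ$ ramified at $p$ and $\infty$, then $\cY$ is the double coset space $D^\times\backslash D^\times(\mathbb A_f)/\prod_{\ell\neq p}GL_2(\ZZ_\ell)$; see \cite{SerreLetters} and \cite{Howe}. So $\Pi_\lambda$ is an eigenspace of quaternionic automorphic forms.

\begin{prop}\label{prop:ss}
The map $\Ell_n(N)\to\hEll_n(N)$ is injective. The $\lambda$-eigenspace in $\hEll_n(N)$ is naturally isomorphic to the module $\Hom_G(\bE_n(N)^\vee,\Pi_\lambda)$ of $\OO$-linear $G$-equivariant maps.
\end{prop}
\begin{proof}
Both $\Ell_n$ and $\hEll_n$ are exact. By (C1), it suffices to check injectivity for suspensions of $MU_*$, $MU_*/p$ and $MU_*/I$, since both functors kill the other quotients. In the last case the map is the identity. In the first two cases, a section of $\omega^k$ over $\OO$ or $\OO/p$ is zero if its formal expansion at a supersingular point is zero.

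By the Serre--Tate theorem, each $(C,\iota)$ determines a lift of $C$ to $W[[u_1]]$ whose formal group is the universal deformation of $\mathbb G_0$. The formal completion of $\Mbar$ at $C$ is the quotient of $\operatorname{Spf}\OO[[u_1]]$ by $\Aut(C)$. Evaluation on these lifts therefore gives a natural map
\[ \epsilon:\Ell_n(N)\to\Map_G(\cY,\bE_n(N))\cong\prod_C\bE_n(N)^{\Aut(C)},\]
which is bijective when $N$ is killed by a power of $I$.

A subgroup $H$ of order prime to $p$ lifts uniquely, and the quotient by its lift is the lift attached to $(C/H,\iota_H)$. So \eqref{eq:modular} says that $\epsilon T_m=T_m\epsilon$ for suspensions of $MU_*$. By Lemma \ref{lem:rigid} this holds for all $N$.

The modules $\bE_n(N/I^rN)$ have finite length, and $G$ acts on each through a finite quotient. So we have Hecke-equivariant isomorphisms
\begin{align*}
\hEll_n(N)&\cong\lim_r\Map_G\bigl(\cY,\bE_n(N/I^rN)\bigr)\\
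&\cong\lim_r\Hom_G\bigl(\bE_n(N/I^rN)^\vee,C^\infty(\cY,L/\OO)\bigr)\\
&\cong\Hom_G\bigl(\bE_n(N)^\vee,C^\infty(\cY,L/\OO)\bigr).
\end{align*}
Now take eigenspaces.
\end{proof}

\subsection{The residue pairing.}
Let $\Gamma=\ZZ_p^\times$, and let $\Mbar^\ord_r$ be the ordinary locus, including the cusp, in $\Mbar\otimes\OO/p^r$. The Igusa tower is the pro-\'etale $\Gamma$-torsor over $\Mbar_r^\ord$ which parametrizes isomorphisms of the formal group with $\widehat{\mathbb G}_m$. Consider the functions on this tower which vanish at the cusps and have coefficients in $p^{-r}\OO/\OO$, and let $\VV$ be the union of these modules over all $r$. We use the following results of Katz \cite{Katz75} and Hida \cite[Chapter 3]{Hida}.
\begin{itemize}
\item The $q$-expansion embeds $\VV$ in $q\,(L/\OO)[[q]]$.
\item There are commuting operators $\langle c\rangle$ for $c\in\Gamma$, $T_\ell$ for $\ell\neq p$, and $U$ on $\VV$. On forms of weight $w$, $\langle c\rangle=c^w$. We have $a_i(Ug)=a_{pi}(g)$ and
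\[ a_i(T_\ell g)=a_{i\ell}(g)+\ell^{-1}a_{i/\ell}(\langle\ell\rangle g).\]
\item $\VV=\VV_\ord\oplus\VV_\nil$, with $U$ bijective on the first summand and locally nilpotent on the second.
\item The Hecke algebra $\mathbf h$ of $\VV_\ord$ is finite over $\Lambda=\OO[[\Gamma]]$, and the pairing $(T,g)\mapsto a_1(Tg)$ identifies $\VV_\ord$ with $\mathbf h^\vee$. We have $a_1(T_ig)=a_i(g)$ for all $i\geq 1$, where $T_p$ means $U$.
\end{itemize}

The group $\Gamma=\Aut(\widehat{\mathbb G}_m)$ acts on $K_n(N)$ by the Adams operations $\psi^c$. We make $\VV$ and $\mathbf h$ into $\Lambda$-modules by letting $c$ act as $c^2\langle c\rangle^{-1}$.

\begin{definition}
Put $\cD(N)=\Hom_\Lambda(K_n(N),\VV)$. For $F\in\Ell_n(N)$ and $\gamma\in\cD(N)$, put
\[ (F,\gamma)=\sum_{i>0}a_i\bigl(\gamma(a_{-i}(F))\bigr)\in L/\OO.\]
\end{definition}

The splitting of $\VV$ gives a splitting $\cD=\cD_\ord\oplus\cD_\nil$, and $\cD_\ord(N)^\vee=\mathbf h\otimes_\Lambda K_n(N)$. Since $K_n(N)$ is finitely generated, $\cD(N)=\bigcup_r\cD(N/p^r)$.

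For $\ell\in P$, put $T_\ell^*=\ell\langle\ell\rangle^{-1}T_\ell$, acting on $\cD(N)$ through $\VV$. Writing $g_i=\gamma(a_{-i}(F))$, we find from \eqref{eq:qexp} and the $\Lambda$-linearity of $\gamma$ that
\begin{equation}\label{eq:adjoint}
(T_\ell F,\gamma)=\sum_{i>0}\Bigl(a_{i/\ell}(g_i)+a_{i\ell}\bigl(\ell\langle\ell\rangle^{-1}g_i\bigr)\Bigr)=\sum_{i>0}a_i(T_\ell^*g_i)=(F,T_\ell^*\gamma).
\end{equation}

\begin{prop}\label{prop:duality}\leavevmode
\begin{enumerate}
\item The functor $\cD$ is exact on $p$-power-torsion comodules. It kills the quotients in \textup{(C1)} with $h\geq2$. It takes $\Sigma^dMU_*/p$ to $S^{2-k}\otimes_\FF(p^{-1}\OO/\OO)$ if $n-d=2k$, and to $0$ if $n-d$ is odd.
\item For each $\gamma\in\cD(N)$, the functional $(-,\gamma)$ extends continuously to $\hEll_n(N)$.
\item An element of $\hEll_n(N)$ lies in $\Hol_n(N)$ if and only if it pairs to zero with all of $\cD(N)$.
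\end{enumerate}
\end{prop}
\begin{proof}
Suppose first that $p^rN=0$, and write $\cF=\cF_n(N)$. This sheaf is pulled back from the moduli stack of formal groups. So on the Igusa tower it becomes constant, with fiber $K_n(N)$ and with descent datum given by the $\psi^c$. In the same way $\omega^2$ corresponds to the character $c^2$. By descent,
\[ \cD(N)=\Hom_{\Mbar^\ord_r}\bigl(\cF,\ \omega^2(-\infty)\otimes p^{-r}\OO/\OO\bigr).\]
This is the module of sections of a line bundle tensored with the sheaf descended from $K_n(N)^\vee$. Matlis duality and descent are exact. So is the functor of sections, since $\Mbar_r^\ord$ is tame with affine coarse space. This proves exactness. The values in (1) follow, since $S^{2-k}$ is the space of sections of $\omega^{2-k}(-\infty)$ on the ordinary locus over $\FF$.

In this description, $\gamma(F)$ is a weight $2$ form on the ordinary locus, meromorphic at the cusp, and $(F,\gamma)$ is its constant term. The Kodaira--Spencer map $f\mapsto f\,dq/q$ identifies the direct image of $\omega^2(-\infty)$ on the $j$-line with $\Omega^1$. The residue theorem gives
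\begin{equation}\label{eq:residue}
(F,\gamma)=-\sum_{z\text{ supersingular}}\Res_z\Bigl(\gamma(F)\frac{dq}{q}\Bigr).
\end{equation}
Since $\gamma$ has poles of bounded order at the supersingular points, the right side is continuous on $\hEll_n(N)$. This proves (2).

Let $\widehat\cF^\circ$ be the module of sections of $\cF$ over the punctured formal neighborhoods of the supersingular points. The right side of \eqref{eq:residue} makes sense for $F\in\widehat\cF^\circ$. It vanishes for $F\in\cF(\Mbar_r^\ord)$, because $\gamma(F)\,dq/q$ then has no other poles. We obtain a complex
\begin{equation}\label{eq:serre}
0\to\cF(\Mbar_r^\ord)\to\widehat\cF^\circ\to\cD(N)^\vee\to0,
\end{equation}
whose three terms are exact functors of $N$.

We claim that \eqref{eq:serre} is exact. It is enough to check this on the quotients in (C1). If $h\geq2$, all three terms vanish. If $h=1$, the complex is zero or is obtained by the extension $\FF\to\OO/p$ from the corresponding complex for $\omega^k$ over $\FF$. The latter is exact by Serre duality on the $j$-line. Explicitly, if $\mathcal L$ is the direct image of $\omega^k$ and $Z$ is the supersingular divisor, then the cokernel of its first map is $\lim_sH^1(\mathcal L(-sZ))$. This is dual to $\bigcup_sH^0(\mathcal L^{-1}\otimes\Omega^1(sZ))=S^{2-k}$.

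Formal gluing gives the exact sequence
\begin{equation}\label{eq:glue}
0\to\Hol_n(N)\to\hEll_n(N)\oplus\cF(\Mbar_r^\ord)\to\widehat\cF^\circ\to H^1(\Mbar,\cF)\to0.
\end{equation}
Together, \eqref{eq:serre} and \eqref{eq:glue} prove (3) when $p^rN=0$.

For general $N$ we have $\cD(N)=\bigcup_r\cD(N/p^r)$ and $\hEll_n(N)=\lim_r\hEll_n(N/p^r)$. We also have $\Hol_n(N)=\lim_r\Hol_n(N/p^r)$, by the theorem on formal functions for $\mathbb P^1_\OO$. So (2) and (3) follow from the torsion case.
\end{proof}

By continuity, \eqref{eq:adjoint} holds for all $F\in\hEll_n(N)$. Pairing with $\cD_\ord(N)$ defines the \emph{ordinary residue}
\[ \Res:\hEll_n(N)\to\mathbf h\otimes_\Lambda K_n(N).\]
Its target is a finitely generated $\OO$-module, and it is the continuous extension of the map
\[ F\mapsto\sum_{i>0}T_i\otimes a_{-i}(F)\qquad(F\in\Ell_n(N)).\]

\subsection{The classification.}

\begin{definition}
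The eigencharacter $\lambda$ is \emph{critical} if, for some $w\leq p+1$, there is a nonzero ordinary cusp form $g\in S_w$ such that
\[ T_\ell g=\ell^{w-1}\bar\lambda(\ell)\,g\qquad\text{for all }\ell\in P.\]
\end{definition}

The name is by analogy with the critical-slope exception in Coleman's classicality theorem \cite{Coleman}. At most $\sum_{w\leq p+1}\dim S_w$ systems $(\bar\lambda(\ell))_{\ell\in P}$ are critical. For $p=5$ and $p=7$ none is, since there are no cusp forms of weight less than $12$.

\begin{lemma}\label{lem:div}
Suppose that $\sum_{\ell\in P}1/\ell=\infty$. Let $\fb$ be the ideal of operators generated by the $T_\ell^*-\lambda(\ell)$ for $\ell\in P$. Then $\fb\cD_\nil(N)=\cD_\nil(N)$. If $\lambda$ is not critical, then also $\fb\cD_\ord(N)=\cD_\ord(N)$.
\end{lemma}
\begin{proof}
We may assume that $p^rN=0$. Apply (C1) and Proposition \ref{prop:duality}(1), and then filter $p^{-1}\OO/\OO$ by powers of the maximal ideal. This gives $\cD(N)$ a finite filtration, stable under $U$ and the $T_\ell^*$, whose quotients have the form $S^\kappa$. On such a quotient $T_\ell^*=\ell^{1-\kappa}T_\ell$. So $\fb$ acts there as the ideal $\fa$ of Section \ref{sec:algebra}, with $\mu_\ell=\ell^{\kappa-1}\bar\lambda(\ell)$.

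By Proposition \ref{prop:coinv}, $S^\kappa_\nil/\fa S^\kappa_\nil=0$. If $\lambda$ is not critical, then $\fa$ kills no nonzero element of the finite-dimensional space $S^\kappa_\ord$, and so $S^\kappa_\ord/\fa S^\kappa_\ord=0$ as well. The lemma follows because $Y\mapsto Y/\fb Y$ is right exact.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $p\notin P$ and $\sum_{\ell\in P}1/\ell=\infty$. Let $X$ be any finite CW-complex or finite spectrum, let $n$ be any integer, and let $\lambda:\langle P\rangle\to\OO$ be any eigencharacter. Then there is an exact sequence, natural in $X$,
\[ 0\to V_X(\lambda)_n\to\Hom_G\bigl(\bE_n(X)^\vee,\Pi_\lambda\bigr)\xrightarrow{\ \Res\ }\mathbf h\otimes_\Lambda K_n(X).\]
If $\lambda$ is not critical, and in particular if $p=5$ or $p=7$, then
\[ V_X(\lambda)_n\cong\Hom_G\bigl(\bE_n(X)^\vee,\Pi_\lambda\bigr).\]
\end{theorem}
\begin{proof}
Let $N=MU_*(X)$. By Proposition \ref{prop:ss}, the middle term is the $\lambda$-eigenspace in $\hEll_n(N)$, and $V_X(\lambda)_n$ injects into it. Elements of $V_X(\lambda)_n$ are holomorphic by Lemma \ref{lem:hol}, so $\Res$ kills them.

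Conversely, let $F\in\hEll_n(N)$ be a $\lambda$-eigenvector. By \eqref{eq:adjoint}, $F$ pairs to zero with $\fb\cD(N)$. By Lemma \ref{lem:div}, it pairs to zero with $\cD_\nil(N)$. If $\Res F=0$, it therefore pairs to zero with all of $\cD(N)$, and Proposition \ref{prop:duality}(3) puts $F$ in $\Hol_n(N)\subseteq\Ell_n(X)$. It is an eigenform there, because the map to $\hEll_n(N)$ is injective and Hecke-equivariant.

If $\lambda$ is not critical, Lemma \ref{lem:div} shows that $\Res F=0$ automatically.
\end{proof}

The theorem already has content for $X=S^0$. It says that for noncritical $\lambda$, the classical eigenspace $M_k(\lambda)$ is $\Hom_G(\bE_{2k}(S^0)^\vee,\Pi_\lambda)$. The next example shows that the third term of the exact sequence cannot be dropped in general.

\begin{example}\label{ex:critical}
Let $g\in S_w$ be a normalized ordinary eigenform with $w\leq p+1$, and put $k=p+1-w$. Take $\OO=W$, and let $\lambda$ be any lift of $m\mapsto m^{k-1}a_m(g)$. Suppose that $\bar\lambda$ does not occur in $M_k\otimes\FF$; this is the condition that $g$ have no companion form \cite{Gross}. It holds for $p=11$ and $g=\Delta$. Indeed, $\tau(11)\equiv1$ modulo $11$ and $k=0$, and $\bar\lambda(2)=-1$, whereas $T_2$ acts on constants by $3/2$.

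Let $X$ be the mod $p$ Moore spectrum, and let $n=2k$. Since $H^1(\Mbar\otimes\FF,\omega^k)=0$, the sequences \eqref{eq:serre} and \eqref{eq:glue} give an exact sequence
\[ 0\to M_k\otimes\FF\to\hEll_n(MU_*/p)\to(S^\kappa)^\vee\to0,\]
where $\kappa$ is the class of $w$ modulo $p-1$. By \eqref{eq:adjoint}, $T_\ell$ acts on the last term by the transpose of $\ell^{k-1}T_\ell$. So the finite-dimensional summand $(S^\kappa_\ord)^\vee$ contains a $\lambda$-eigenline. Its preimage is an extension of that line by $M_k\otimes\FF$, and the extension splits because $\bar\lambda$ does not occur in $M_k\otimes\FF$. Hence $\Hom_G(\bE_n(X)^\vee,\Pi_\lambda)\neq0$, although $V_X(\lambda)_n=0$.
\end{example}

\begin{remark}\label{rem:connective}
For a fixed finite $X$ and all large $n$, the map $\elll_n(X)\to\Ell_n(X)$ is an isomorphism onto $\Hol_n(X)$. To see this, note that the cofiber of $\elll\to Tmf[P^{-1}]$ is bounded above. Moreover, by descent, $Tmf[P^{-1}]_n(X)$ is an extension of $\Hol_n(X)$ by $H^1(\Mbar,\cF_{n+1}(MU_*X))$, and this $H^1$ vanishes for large $n$. So Theorem \ref{thm:main} also describes the eigenforms in $\elll_n(X)$ for large $n$. In low degrees $\elll_*(X)$ can contain $\Delta$-torsion, which we have not treated.

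The divergence of $\sum_{\ell\in P}1/\ell$ enters only through Lemma \ref{lem:upper}. We do not know whether that lemma holds for every $P$.
\end{remark}

\end{document}
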